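\documentclass[aip,jmp]{revtex4-1}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{Statistics of time delay in chaotic systems with arbitrary tunnel barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the time delay matrix $Q$ of a chaotic cavity with $M$ open channels, each carrying a tunnel barrier with its own transmission probability. Within random matrix theory, we find the average of every symmetric polynomial in the eigenvalues of $Q$, at finite $M$ and in all three Dyson classes. The barriers multiply the average of a Jack polynomial by a spherical function of a tube domain, which we write as an explicit convergent series. When time-reversal symmetry is broken, the average of any Schur function reduces to a small determinant of double integrals, and these are elementary if the barriers are equal. Until now, barrier-dependent Schur averages had been derived only for equal barriers and a single row or column. We prove the conjecture of Novaes and Kuipers that self-conjugate Schur averages do not depend on the barrier, and their polynomiality conjecture. We also prove their two conjectured symmetries for the part of the answer that is rational in $M$.
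\end{abstract}
\maketitle

\section{Introduction}

When a wave of energy $E$ is scattered by a cavity, its outgoing and incoming amplitudes are related by a unitary matrix $S(E)$. The duration of the process is measured by the Wigner-Smith matrix\cite{wigner,smith} $Q=-i\hbar S^\dag dS/dE$. With $M$ open channels, $Q$ has $M$ eigenvalues, the proper delay times, whose arithmetic mean $\tau_W$ is the Wigner time delay. The subject is reviewed in Ref.~\onlinecite{texier}.

We take the dynamics in the cavity to be chaotic, with Dyson index $\beta\in\{1,2,4\}$, and write $\theta=\beta/2$. Broken time-reversal symmetry corresponds to $\beta=2$. For $\beta=4$, each Kramers pair is counted once. Channel $c$ contains an energy-independent barrier, with transmission probability $0<T_c\le1$ and reflection probability $R_c=1-T_c$. If $S_0$ is the scattering matrix with ideal openings (all $T_c=1$), then\cite{poisson}
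\be\label{barrier} S=-r+tS_0(1-rS_0)^{-1}t,\qquad r={\rm diag}(\sqrt{R_c}),\quad t={\rm diag}(\sqrt{T_c}).\ee
The dwell time for ideal openings is denoted by $\tau_D$, and averages in random matrix theory (RMT) by $\langle\cdot\rangle$.

The ideal case is well understood. Brouwer, Frahm and Beenakker\cite{bfb} obtained the joint distribution of $S_0$ and its energy derivative. From it followed the first cumulants\cite{simm} of $\tau_W$ and, for $\beta=2$, the formula of Novaes\cite{novaes15} for the Schur function labeled by a partition $\lambda$ of $n$,
\be\label{ideal} \langle s_\lambda(Q)\rangle_{\rm ideal}=(M\tau_D)^n\frac{d_\lambda}{n!}\frac{[M]^\lambda}{[M]_\lambda}.\ee
Here $d_\lambda$ is the dimension of the corresponding irreducible representation of the permutation group, while $[M]^\lambda=\prod(M+j-i)$ and $[M]_\lambda=\prod(M-j+i)$, with products over the boxes $(i,j)$ of $\lambda$. The formula was later extended to all $\beta$ by means of Jack polynomials.\cite{novaes22}

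Less is known in the presence of barriers. Supersymmetry has provided the variance\cite{lehmann,fs} of $\tau_W$ and the density of proper delay times.\cite{sss} Non-ideal openings can be mapped to ideal ones,\cite{sfs} and Grabsch, Savin and Texier\cite{gst} used such a map to write the distribution of $Q$ as a matrix integral.

For $\beta=2$ and equal barriers, Novaes and Kuipers\cite{nk} were led by semiclassical series to several conjectures. One of them is that $\langle s_\lambda(Q)\rangle$ does not depend on the barrier when $\lambda$ is self-conjugate. The work closest to ours is the recent paper by Araujo,\cite{araujo} also restricted to $\beta=2$ and equal barriers. It factorizes $\langle s_\lambda(Q)\rangle$ into (\ref{ideal}) times an integral over the unitary group, gives a Toeplitz generating function for these integrals, and evaluates them when $\lambda$ is one row or one column. General partitions, the self-conjugate conjecture and the other symmetry classes are left open there.

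In this work we treat all partitions, all values of $T_1,\ldots,T_M$ and all three classes. The key observation is that the matrix through which the barriers act on $Q$ is the imaginary part of a random point of a tube domain, uniformly distributed on an orbit of the isotropy group. The required average is then Harish-Chandra's integral for a spherical function, and known results on those functions can be applied. For $\beta=2$, an interpolation argument leads further, to a determinant whose size does not depend on $M$.

The results are stated in Section II. Section III collects the facts we take from the literature, and Section IV contains the proofs.

\section{Results}

We begin with $\beta=2$. In this class the barriers enter only through the functional
\be\label{Jdef} \mathcal{J}[\phi]=\int_0^\infty dx\int_{-1}^0dy\,\phi(x,y)\prod_{c=1}^M\frac{1+T_cy}{1+T_cx}.\ee
Let $\delta=\tau_W/\tau_D-1$. The variance found by Fyodorov and Sommers\cite{fs} is $\langle\delta^2\rangle=2\mathcal{J}[1]$. We obtain all higher moments, the next two being
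\be\label{central} \langle\delta^3\rangle=6\mathcal{J}[x+y],\qquad \langle\delta^4\rangle=\mathcal{J}[10x^2+28xy+10y^2],\ee
for $M\ge3$ and $M\ge4$ respectively. For instance, if all $T_c$ equal $T=1-R$,
\be\label{third} \langle\delta^3\rangle=6\,\frac{4+(M+2)(M-3)R^{M+1}-(M+1)(M-2)R^{M+2}}{T^3(M^2-1)(M^2-4)}.\ee

These examples come from a formula for any Schur function. Let $L_a(x)={}_2F_1(-a,a+1;1;-x)$ be the Legendre function of degree $a$ and argument $1+2x$, let $\e_a=a(a+1)$, and define
\be\label{Hdef} J_{ab}=\mathcal{J}\left[\frac{L_a(x)L_b(y)}{x-y}\right],\qquad H_{ab}=1+(\e_a-\e_b)J_{ab}.\ee
Let $\lambda\vdash n$ fit in the $M\times M$ square (otherwise the average is zero or infinite), and let $\lambda'$ be its conjugate. List the numbers $\lambda_i-i$ and the numbers $\lambda'_i-i$ for all diagonal boxes $(i,i)$, and delete from both lists the values they have in common. Call the remaining lists $a_1,\ldots,a_m$ and $b_1,\ldots,b_m$. Then, for arbitrary barriers,
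\be\label{schur} \boxed{\;\langle s_\lambda(Q)\rangle=(M\tau_D)^n\frac{d_\lambda}{n!}D_\lambda,\qquad
D_\lambda=\frac{\det\left(H_{a_ib_j}/(\e_{a_i}-\e_{b_j})\right)_{i,j=1}^m}{\det\left(1/(\e_{a_i}-\e_{b_j})\right)_{i,j=1}^m}.\;}\ee
The denominator is a nonzero Cauchy determinant. If $\lambda=\lambda'$, then $m=0$ and $D_\lambda=1$. This proves the self-conjugate conjecture of Ref.~\onlinecite{nk} and extends it to unequal barriers.

For equal barriers the integrals can be done. Put $z=1/T$ and introduce the polynomials
\be\label{fg} f_a(z)={}_2F_1(-a,a+1;1-M;z),\quad g_b(z)={}_2F_1(-b,b+1;1+M;z),\quad \tilde g_b(z)=(-1)^bg_b(1-z),\ee
of degrees $a$, $b$ and $b$. With the notation $\{f,g\}=f'g-fg'$, we have
\be\label{equal} H_{ab}=f_ag_b+\frac{R}{MT^2}\{f_a,g_b\}-\frac{R^{M+1}}{MT^2}\{f_a,\tilde g_b\}.\ee
It follows that $(1-R)^n\langle s_\lambda(Q)\rangle$ is a polynomial in $R$ and that, for fixed $n$ and $T$,
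\be\label{largeM} \langle\tau_W^n\rangle=\tau_D^n\left(1+\frac{n(n-1)}{M^2T^2}+O(M^{-4})\right).\ee
Let $\langle s_\lambda\rangle^0(R,M)$ be the rational function of $R$ and $M$ obtained by dropping the last term of (\ref{equal}). It agrees with the exact average through order $R^M$, and to all orders in $1/M$. It satisfies
\be\label{symm} \langle s_{\lambda'}\rangle^0(R,M)=(-1)^n\langle s_\lambda\rangle^0(R,-M),\qquad
[M]^\lambda\langle s_{\lambda'}\rangle^0(R^{-1},M)=[M]_\lambda\langle s_\lambda\rangle^0(R,M).\ee
These four statements are, in order, conjectures (49), (53), (47) and (48) of Ref.~\onlinecite{nk}. The restriction of (\ref{symm}) to the rational part is necessary, since the second relation fails for the exact average when $\lambda=(2)$.\cite{araujo} All our statements concern RMT; we do not sum the semiclassical series.

Our most general result holds for $\beta=1,2,4$. Let $\Omega_\lambda$ be the Jack polynomial with parameter $\alpha=1/\theta$, normalized to equal 1 at the identity matrix. Put $X_c=R_c/T_c$ and $\rho_i=\frac12+\theta(i-1)$, and let $[x]_k=x(x-1)\cdots(x-k+1)$. For $\lambda$ with at most $M$ parts, the average of $\Omega_\lambda(Q)$ is finite exactly when $\lambda_1<\theta M+1$, and then
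\be\label{main} \boxed{\;\langle\Omega_\lambda(Q)\rangle=\frac{(\theta M\tau_D)^{n}}{\prod_{i=1}^M[\theta(M+i-1)]_{\lambda_i}}\,F(\lambda-\rho;X).\;}\ee
Here $F$ is the spherical function of $Sp(2M,\mathbb{R})$, $SU(M,M)$ or $SO^*(4M)$, for $\beta=1,2,4$ respectively. Its Taylor series at $X=0$ is
\be\label{series} F(\nu;X)=\sum_{\mu}\frac{I_\mu(\nu)}{N_\mu}\Omega_\mu(X),\qquad
N_\mu=\prod_{(i,j)\in\mu}\big(\mu_i-j+1+\theta(\mu'_j-i)\big)\big(j+\theta(M-i)\big),\ee
where $\mu$ runs over partitions with at most $M$ parts and $I_\mu$ is the explicit polynomial (\ref{interp}) below. If $R_*=\max_cR_c>0$ and $X_*=\max_cX_c$, the rearranged series
\be\label{resum} F(\lambda-\rho;X)=1+\sum_{k\ge1}R_*^k\sum_{1\le|\mu|\le k}\binom{k-1}{|\mu|-1}\frac{I_\mu(\lambda-\rho)}{N_\mu}\,\Omega_\mu(X/X_*)\ee
converges for all barriers. Jack polynomials are a basis of the symmetric polynomials, so this determines all finite averages of products of traces of powers of $Q$.

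Equation (\ref{main}) also identifies every Jack average that is insensitive to the barriers:
\be\label{blind} \langle\Omega_\lambda(Q)\rangle\text{ is independent of }T_1,\ldots,T_M\iff\big(|\lambda_i-\rho_i|\big)_{i=1}^M\text{ is a permutation of }\rho.\ee
For $\beta=2$ this means $\lambda=\lambda'$, so the converse of the self-conjugate conjecture also holds. Other examples are $\lambda=(2,2,1)$ for $\beta=1$ and $\lambda=(3,2)$ for $\beta=4$.

\section{Preliminaries}

\subsection{Partitions and symmetric functions}

Our reference here is Macdonald.\cite{macdonald} The lists $a_i=\lambda_i-i$ and $b_i=\lambda'_i-i$, taken over the diagonal boxes, are the Frobenius coordinates of $\lambda$. If $\lambda$ has at most $M$ parts,
\be\label{frob} \{\lambda_i-i:1\le i\le M\}=\{a_1,a_2,\ldots\}\cup\{-1-k:\,0\le k<M,\ k\ne b_1,b_2,\ldots\}.\ee
Along the $i$th diagonal hook, the content (column index minus row index) runs from $-b_i$ to $a_i$. Hence
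\be\label{vdef} \frac{[M]^\lambda}{[M]_\lambda}=\prod_i\frac{v_{a_i}}{v_{b_i}},\qquad v_a=\frac{\Gamma(M+a+1)\Gamma(M-a)}{M!\,(M-1)!},\ee
since $v_a=\prod_{k=1}^a(M+k)/(M-k)$ for integer $a$. Likewise, the sum of the contents is $c_\lambda=\frac12\sum_i(\e_{a_i}-\e_{b_i})$. Neither expression changes when common values are deleted from the two lists.

The monic Jack polynomial is a sum $\sum_Y\psi_Y\prod_{(i,j)\in\mu}x_{Y_{ij}}$ over reverse tableaux $Y$ of shape $\mu$. These have entries in $\{1,\ldots,M\}$, decreasing weakly along rows and strictly down columns. The weights $\psi_Y$ are explicit rational functions of $\theta$, equal to 1 for $\theta=1$, in which case $\Omega_\mu=s_\mu/s_\mu(1^M)$ with $s_\mu(1^M)=d_\mu[M]^\mu/|\mu|!$. With the same weights, Okounkov's interpolation polynomials\cite{okounkov,oo} are
\be\label{interp} I_\mu(\nu)=\sum_Y\psi_Y\prod_{(i,j)\in\mu}\Big[\nu_{Y_{ij}}^2-\big(j-\tfrac12+\theta(M+1-i-Y_{ij})\big)^2\Big].\ee
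They are symmetric in $\nu_1^2,\ldots,\nu_M^2$.

\subsection{Spherical functions}

Let $\mathcal{H}$ be the space of $M\times M$ hermitian matrices with real, complex or quaternion entries, for $\beta=1,2,4$. Quaternions are represented by $2\times2$ blocks, with degenerate eigenvalues counted once in traces and determinants. The group $K_0=O(M)$, $U(M)$ or $Sp(M)$ acts on $\mathcal{H}$ by conjugation. For positive $B\in\mathcal{H}$ with leading principal minors $B_{[j]}$, and $s\in\mathbb{C}^M$, define
\be\label{power} \pi_s(B)=\prod_{j=1}^MB_{[j]}^{\,s_j-s_{j+1}},\qquad \Omega_s(B)=\int_{K_0}\pi_s(lBl^\dag)\,dl,\ee
where $s_{M+1}=0$ and all Haar measures are normalized. The function $\Omega_s$ depends only on eigenvalues, and it is the normalized Jack polynomial when $s$ is a partition. We need two more facts about it (see Ref.~\onlinecite{fk}, Chapters VII, XI and XIV). The first is the product formula
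\be\label{product} \int_{K_0}\Omega_s(B^{1/2}l\,q\,l^\dag B^{1/2})\,dl=\Omega_s(B)\,\Omega_s(q).\ee
The second is the gamma integral. If $\gamma=q^{-1}$ has density proportional to $(\det\gamma)^{\theta M}e^{-\theta M\tau_D\Tr\gamma}$ on the positive matrices in $\mathcal{H}$, then
\be\label{gamma} \langle\Omega_s(q)\rangle=\prod_{i=1}^M(\theta M\tau_D)^{s_i}\,\frac{\Gamma(\theta(M+i-1)+1-s_i)}{\Gamma(\theta(M+i-1)+1)},\qquad {\rm Re}\,s_i<\theta(M+i-1)+1.\ee
For real $s$ outside this range the average is infinite.

The complexification $\mathcal{H}_\mathbb{C}$ consists of the symmetric, arbitrary or self-dual complex matrices. The tube domain is the set of $Z\in\mathcal{H}_\mathbb{C}$ with ${\rm Im}\,Z=(Z-Z^\dag)/2i$ positive. It is the symmetric space $G/K$ of the group $G$ named after (\ref{main}), and the map
\be Z(w)=i(1+w)(1-w)^{-1}\ee
identifies it with the ball $ww^\dag<1$ in $\mathcal{H}_\mathbb{C}$ (Ref.~\onlinecite{fk}, Chapter X). On the ball, $K$ acts by $w\mapsto UwU'$. Here $U$ is unitary, and $U'$ is its transpose ($\beta=1$), an independent unitary matrix ($\beta=2$) or its dual ($\beta=4$).

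In the Iwasawa decomposition of $G$, the abelian factor acts by $Z\mapsto e^\xi Ze^\xi$, with $\xi$ real and diagonal. The nilpotent factor acts by $Z\mapsto uZu^\dag+h$, with $u$ lower unitriangular and $h\in\mathcal{H}$. The positive roots are therefore $\xi_i\pm\xi_j$ for $i>j$, with multiplicity $\beta$, and $2\xi_i$, with multiplicity 1. Their half sum is $2\sum_i\rho_i\xi_i$. The function $\pi_s({\rm Im}\,Z)$ is invariant under the nilpotent factor and equals $\exp(2\sum_is_i\xi_i)$ at $Z=ie^{2\xi}$. Harish-Chandra's integral for the spherical function with spectral parameter $2\nu$ thus reads
\be\label{HC} F(\nu;X)=\int_K\pi_{\nu+\rho}\big({\rm Im}\,Z(UrU')\big)\,dk,\qquad r=\tanh\xi,\quad X=\frac{r^2}{1-r^2}=\sinh^2\xi.\ee
We take this as the definition of $F$. It is entire in $\nu$, and $F(-\rho;X)=1$. The following properties are known.

(i) Two parameters $\nu$ give the same function if and only if they differ by permutations and sign changes (Ref.~\onlinecite{helgason}, Chapter IV, Theorem 4.3).

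(ii) If $\nu_i=\kappa_i+\rho_{M+1-i}$ for a partition $\kappa$, then $F$ is the $BC_M$ Jacobi polynomial of index $\kappa$ and parameters $(\theta,0,0)$ in the variables $e^{2\xi_i}$, normalized to 1 at $\xi=0$ (Ref.~\onlinecite{hs}, Part I, Chapters 4 and 5). For these $\nu$, Eq.~(\ref{series}) holds and is a finite sum. This is the binomial formula of Ref.~\onlinecite{oo} (Propositions 2.2 and 2.3, and Remark 2.5), in which $e^{2\xi_i}+e^{-2\xi_i}-2=4X_i$.

(iii) For $\beta=2$, write $\nu_j=n_j+\frac12$ and let $\Delta$ be the Vandermonde determinant. The Berezin-Karpelevich formula\cite{bk} is
\be\label{BK} F(\nu;X)=C_M\frac{\det\big(L_{n_j}(X_c)\big)_{c,j=1}^M}{\Delta(\e_{n_1},\ldots,\e_{n_M})\,\Delta(X)},\ee
with a constant $C_M$ that depends only on $M$.

\subsection{Legendre functions}

We use some classical properties\cite{erdelyi} of $L_a=L_{-1-a}$. For integer $b\ge0$, the $L_b$ are orthogonal polynomials on $[-1,0]$, with squared norm $1/(2b+1)$, and $L_b(-1-y)=(-1)^bL_b(y)$. For non-integer $a$,
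\be\label{overlap} (2b+1)\int_{-1}^0L_a(x)L_b(x)\,dx=\frac{\sigma_{ab}}{\e_a-\e_b},\qquad \sigma_{ab}=(-1)^b(2b+1)\frac{\sin\pi a}{\pi}.\ee
The function $L_a$ is analytic off $(-\infty,-1]$, with a logarithmic singularity at $-1$. Its jump across the cut at $-1-x$ is $2i\sin(\pi a)L_a(x)$. At infinity it is $O(|x|^p\log|x|)$, with $p=\max({\rm Re}\,a,-1-{\rm Re}\,a)$. Cauchy's theorem then gives Mehler's formula,
\be\label{mehler} L_a(\eta)=-\frac{\sin\pi a}{\pi}\int_0^\infty\frac{L_a(x)\,dx}{1+x+\eta},\qquad -1<{\rm Re}\,a<0,\quad \eta>-1.\ee

\section{Statistics of the time delay matrix}

\subsection{Average of Jack polynomials}

The statistical input is the result of Ref.~\onlinecite{bfb} for ideal openings. The matrix $S_0$ belongs to the circular ensemble of index $\beta$. With $V=S_0^{1/2}$, its derivative is
\be -i\hbar\frac{dS_0}{dE}=VqV,\ee
where $q\in\mathcal{H}$ is independent of $S_0$ and has the $K_0$-invariant distribution that appears in (\ref{gamma}).

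We first express $Q$ in terms of $q$, as in Refs.~\onlinecite{sfs,gst}. Equation (\ref{barrier}) can be written as $S=t^{-1}(S_0-r)(1-rS_0)^{-1}t$, and it gives
\be S^\dag=t(1-S_0^\dag r)^{-1}S_0^\dag(1-S_0r)t^{-1},\qquad \frac{dS}{dE}=t(1-S_0r)^{-1}\frac{dS_0}{dE}(1-rS_0)^{-1}t.\ee
Multiplying the two expressions,
\be Q=A^\dag qA,\qquad A=V(1-rS_0)^{-1}t=(1-w)^{-1}Vt,\qquad w=VrV.\ee
The matrix $w$ lies in the unit ball of $\mathcal{H}_\mathbb{C}$, and $Vt^2V^\dag=1-ww^\dag$. This leads to the key identity
\be\label{key} B\equiv AA^\dag=(1-w)^{-1}(1-ww^\dag)(1-w^\dag)^{-1}=(1-w)^{-1}+(1-w^\dag)^{-1}-1={\rm Im}\,Z(w).\ee
In particular $B$ is a positive element of $\mathcal{H}$, independent of $q$. Since $Q$ has the same eigenvalues as $B^{1/2}qB^{1/2}$, the product formula (\ref{product}) yields
\be\label{factor} \langle\Omega_s(Q)\rangle=\langle\Omega_s(q)\rangle\,\langle\Omega_s(B)\rangle.\ee
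The order of integration is immaterial, by positivity for real $s$ and by $|\Omega_s|\le\Omega_{{\rm Re}\,s}$ for complex $s$ in the range of (\ref{gamma}). For $\beta=2$ and equal barriers, (\ref{factor}) is Araujo's factorization.\cite{araujo}

By (\ref{power}) and (\ref{key}), the last factor is
\be\label{twoaverages} \langle\Omega_s(B)\rangle=\left\langle\int_{K_0}\pi_s\big({\rm Im}\,Z(lVrVl^\dag)\big)\,dl\right\rangle.\ee
We claim that the pair $(lV,Vl^\dag)$ has the Haar distribution of $(U,U')$. To see this, start from Haar distributed $(U,U')$. The product $S_0=U'U$ then belongs to the circular ensemble. Put $l=UV^{-1}$, so that $U=lV$ and $U'=Vl^\dag$. The matrix $l$ is unitary, and for $\beta=1$ or $4$ its transpose or dual is $V^{-1}U'=l^\dag$, so $l\in K_0$. For fixed $l_0\in K_0$, the map $(U,U')\mapsto(l_0U,U'l_0^\dag)$ preserves the measure and $S_0$, and sends $l$ to $l_0l$. Hence $l$ is Haar distributed and independent of $S_0$, which proves the claim.

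The two averages in (\ref{twoaverages}) therefore combine into the integral (\ref{HC}), and we obtain
\be\label{mellin} \langle\Omega_s(Q)\rangle=F(s-\rho;X)\prod_{i=1}^M(\theta M\tau_D)^{s_i}\,\frac{\Gamma(\theta(M+i-1)+1-s_i)}{\Gamma(\theta(M+i-1)+1)}\ee
for all complex $s$ in the range of (\ref{gamma}). Taking $s=\lambda$ proves (\ref{main}). The finiteness condition is that of (\ref{gamma}), because $\langle\Omega_\lambda(B)\rangle$ is finite and positive. The criterion (\ref{blind}) follows from property (i) and $F(-\rho;X)=1$.

We next show that (\ref{series}) holds for every $\nu$. The matrix
\be {\rm Im}\,Z(UrU')=(1-UrU')^{-1}+(1-U'^\dag rU^\dag)^{-1}-1\ee
extends holomorphically to complex diagonal $r$ with all $|r_c|<1$, and is the identity at $r=0$. The logarithms of its principal minors are thus holomorphic near $r=0$ and vanish there. It follows that (\ref{HC}) is holomorphic near $r=0$, with Taylor coefficients that are polynomials in $\nu$. It is also even in each $r_c$, since $U=U'={\rm diag}(1,\ldots,i,\ldots,1)$ reverses the sign of $r_c$. So $F$ is holomorphic near $X=0$, and its Taylor coefficients in $X$ are polynomials in $\nu$. The coefficients of the series in (\ref{series}) are polynomials in $\nu$ as well. By (ii), the two agree at $\nu_i=\kappa_i+\rho_{M+1-i}$ for all partitions $\kappa$ with at most $M$ parts. A polynomial that vanishes at all these points is zero, and (\ref{series}) follows.

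When $\nu+\rho$ is a partition $\lambda$, the function $\pi_\lambda$ is a polynomial. Then $F$ is holomorphic whenever all $|R_c|<1$, that is, whenever all ${\rm Re}\,X_c>-\frac12$. Since ${\rm Re}\,\frac{\zeta}{1-\zeta}>-\frac12$ for $|\zeta|<1$, and $0\le X_c/X_*\le1$, the function
\be \zeta\mapsto F\left(\lambda-\rho;\frac{\zeta}{1-\zeta}\frac{X}{X_*}\right)\ee
is holomorphic in the unit disc. Its Taylor series therefore converges at $\zeta=R_*$, where the function equals $F(\lambda-\rho;X)$. Expanding $(\zeta/(1-\zeta))^{|\mu|}$ in (\ref{series}) shows that this series is (\ref{resum}).

\subsection{Average of Schur functions}

Now let $\beta=2$, so that $\rho_i=i-\frac12$. By (\ref{main}), $\langle s_\lambda(Q)\rangle$ is the ideal value (\ref{ideal}) times the function (\ref{BK}) at $n_j=\lambda_j-j$. That function is symmetric in the $n_j$ and invariant under $n_j\to-1-n_j$. By (\ref{frob}), we may take the $n_j$ to be the list $0,1,\ldots,M-1$ with each $b_j$ replaced by $a_j$. Common values have no effect on the resulting multiset, so we use the reduced lists, of length $m$. The multiset is $\{0,\ldots,M-1\}$ only if $m=0$, which shows that (\ref{blind}) means $\lambda=\lambda'$.

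For $m>0$ the list has repeated entries, because $a_j\le M-1$, and (\ref{BK}) takes the form $0/0$. We therefore let the $a_j$ be generic complex numbers with $-1<{\rm Re}\,a_j<M$, and take the $X_c$ distinct. Both restrictions will be removed by continuity.

Let $\sum_{k<M}C_{ak}L_k$ be the polynomial of degree less than $M$ that agrees with $L_a$ at $X_1,\ldots,X_M$. Replacing the columns $b_j$ by the columns $a_j$ multiplies the numerator of (\ref{BK}) by $\det(C_{a_ib_j})$. In the same way, the Vandermonde of the $\e_{n_j}$ is multiplied by $\det(\Lambda_{b_j}(\e_{a_i}))$, where $\Lambda_k$ are the Lagrange polynomials for the nodes $\e_0,\ldots,\e_{M-1}$. (This is the mechanism behind Giambelli's formula.) Before the replacement $F$ equals 1, so after it
\be\label{ratio} F=\frac{\det(C_{a_ib_j})}{\det(\Lambda_{b_j}(\e_{a_i}))}.\ee

For the denominator, we have $\Lambda_b(\e)=W(\e)/[(\e-\e_b)W'(\e_b)]$ with $W(\e)=\prod_{k<M}(\e-\e_k)$. The reflection formula for the gamma function gives
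\be W(\e_a)=\prod_{k=0}^{M-1}(a-k)(a+k+1)=(-1)^{M-1}M!\,(M-1)!\;v_a\frac{\sin\pi a}{\pi}.\ee
The derivative of this identity at $a=b$ provides $(2b+1)W'(\e_b)$, and we find
\be\label{lagrange} \Lambda_b(\e_a)=\frac{v_a}{v_b}\,\frac{\sigma_{ab}}{\e_a-\e_b}.\ee

For the numerator, suppose first that $-1<{\rm Re}\,a<0$. As a function of $\eta$, the kernel $1/(1+x+\eta)$ of (\ref{mehler}) is interpolated at the points $X_c$ by
\be \frac{1}{1+x+\eta}\left(1-\prod_{c=1}^M\frac{X_c-\eta}{X_c+1+x}\right),\ee
which is a polynomial of degree $M-1$ because the bracket vanishes at $\eta=-1-x$. Consequently,
\be \sum_{k<M}C_{ak}L_k(\eta)=L_a(\eta)+\frac{\sin\pi a}{\pi}\int_0^\infty\frac{L_a(x)\,dx}{1+x+\eta}\prod_{c=1}^M\frac{X_c-\eta}{X_c+1+x}.\ee
We multiply by $(2b+1)L_b(\eta)$ and integrate over $[-1,0]$. The first term on the right is given by (\ref{overlap}). In the second we set $\eta=-1-y$ and use $1+X_c=1/T_c$, which turns the product into the one in (\ref{Jdef}). The result is
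\be\label{Cab} C_{ab}=\sigma_{ab}\left(\frac{1}{\e_a-\e_b}+J_{ab}\right)=\frac{\sigma_{ab}H_{ab}}{\e_a-\e_b}.\ee
In $J_{ab}$, the singularity at $x=y=0$ is integrable, and $L_a(x)$ is multiplied by a function of order $x^{-M-1}$ at infinity. So $J_{ab}$ is holomorphic for $-1<{\rm Re}\,a<M$ and continuous in the $T_c$. As $C_{ab}$ is entire in $a$, Eq.~(\ref{Cab}) holds in this whole strip.

We now insert (\ref{lagrange}) and (\ref{Cab}) into (\ref{ratio}). The quantity $\sigma_{a_ib_j}$ is a row factor times a column factor, so it cancels, leaving
\be F=D_\lambda\prod_{i=1}^m\frac{v_{b_i}}{v_{a_i}}.\ee
Both sides are continuous as the $a_i$ return to their integer values, which are distinct, different from the $b_j$ and smaller than $M$. They are also continuous as the $X_c$ merge. By (\ref{vdef}), the product cancels the factor $[M]^\lambda/[M]_\lambda$ in (\ref{ideal}). This proves (\ref{schur}).

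\subsection{Equal barriers}

Let $a\ne b$ be integers between $0$ and $M-1$, and let all $T_c=1/z$. The product in (\ref{Jdef}) becomes $(z+y)^M/(z+x)^M$. Its derivative in $z$ contains a factor $x-y$, so the double integral separates:
\be\label{dJ} \frac{dJ_{ab}}{dz}=M\int_0^\infty\frac{L_a(x)\,dx}{(z+x)^{M+1}}\int_{-1}^0L_b(y)(z+y)^{M-1}dy=\frac{f_ah_b}{M},\qquad h_b=g_b-R^M\tilde g_b.\ee
Indeed, integrating term by term with the beta integral, the $x$ integral is $z^{-M}f_a/M$. The $y$ integrand gives $z^Mg_b/M$ over $[-z,0]$. Over $[-z,-1]$, after the substitution $y\to-1-y$, it gives $(z-1)^M\tilde g_b/M$, and $R=(z-1)/z$.

The functions $f_a$ and $h_b$ satisfy the hypergeometric equations
\be\label{ode} \big(z(z-1)f_a'\big)'+Mf_a'=\e_af_a,\qquad \big(z(z-1)h_b'\big)'-Mh_b'=\e_bh_b,\ee
because $g_b$ and $R^M\tilde g_b$ are, up to sign, two of Kummer's solutions of the second one.\cite{erdelyi} Therefore
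\be\label{wronskian} \frac{d}{dz}\left(f_ah_b+\frac{z(z-1)}{M}\{f_a,h_b\}\right)=(\e_a-\e_b)\frac{f_ah_b}{M}=\frac{dH_{ab}}{dz}.\ee

To fix the constant of integration, we display the dependence on $M$, so that $g_b(z;M)=f_b(z;-M)$. The reflection symmetry of Jacobi polynomials reads
\be\label{reflect} f_a(z;M)=v_a\,f_a(1-z;-M),\qquad g_b(z;M)=v_b^{-1}g_b(1-z;-M).\ee
At $z=1$, the bracket in (\ref{wronskian}) thus equals $v_a/v_b$. So does $H_{ab}$, as we see by comparing (\ref{schur}) with (\ref{ideal}) for the hook with Frobenius coordinates $a,b$. Hence the bracket is $H_{ab}$. Substituting $h_b$, and using $z(z-1)=R/T^2$ and $z(z-1)\,dR/dz=R$, we arrive at (\ref{equal}).

By (\ref{equal}), $H_{ab}$ is a Laurent polynomial in $z$ with no power above $a+b+1$. Then $D_\lambda$ is a Laurent polynomial with no power above $\sum_i(a_i+b_i+1)\le n$. So $T^nD_\lambda$ is a polynomial in $T$, and thus in $R$.

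The rational part of $H_{ab}$ is
\be H^0_{ab}(z,M)=f_ag_b+\frac{z(z-1)}{M}\{f_a,g_b\},\ee
and we write $D^0_\lambda$ for the corresponding ratio of determinants. From $g_b(z;M)=f_b(z;-M)$ and (\ref{reflect}) we read off
\be H^0_{ba}(z,M)=H^0_{ab}(z,-M),\qquad H^0_{ab}(z,M)=\frac{v_a}{v_b}H^0_{ab}(1-z,-M).\ee
Conjugating $\lambda$ exchanges the lists $a$ and $b$, so
\be\label{Dsymm} D^0_{\lambda'}(z,M)=D^0_\lambda(z,-M),\qquad D^0_\lambda(z,M)=\frac{[M]^\lambda}{[M]_\lambda}D^0_{\lambda'}(1-z,M).\ee
Since $d_{\lambda'}=d_\lambda$, and $R\to1/R$ is the same as $z\to1-z$, these are the relations (\ref{symm}).

\subsection{Particular cases}

For $\beta=2$, the expansion $(\Tr\,Q)^n=\sum_{\lambda\vdash n}d_\lambda s_\lambda(Q)$ gives all finite moments of the Wigner time delay,
\be\label{wig} \langle\tau_W^n\rangle=\frac{\tau_D^n}{n!}\sum_{\lambda\vdash n}d_\lambda^2D_\lambda,\qquad n\le M.\ee
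A partition with $m\ge2$ has at least four distinct Frobenius coordinates, and hence $n\ge8$. Below that order, each $D_\lambda$ is either 1 or a single $H_{ab}$. With $L_1=1+2x$, $L_2=1+6x+6x^2$ and $L_3=1+12x+30x^2+20x^3$, we get $\langle\tau_W\rangle=\tau_D$ and
\begin{align}
\langle\tau_W^2\rangle/\tau_D^2&=1+J_{10}-J_{01}=1+2\mathcal{J}[1],\\
\langle\tau_W^3\rangle/\tau_D^3&=1+J_{20}-J_{02}=1+6\mathcal{J}[1+x+y],\\
\langle\tau_W^4\rangle/\tau_D^4&=1+\tfrac12(J_{30}-J_{03})+\tfrac32(J_{21}-J_{12})\nonumber\\
&=1+\mathcal{J}[12+24(x+y)+10x^2+28xy+10y^2].
\end{align}
Centering gives (\ref{central}), and elementary integration gives (\ref{third}). For ideal openings, the third and fourth cumulants of $\delta$ become
\be \frac{24}{(M^2-1)(M^2-4)}\quad\text{and}\quad\frac{12(53M^2-77)}{(M^2-1)^2(M^2-4)(M^2-9)},\ee
in agreement with Ref.~\onlinecite{simm}. For equal barriers, $H_{10}$ and $H_{01}$ reproduce the averages of $s_{(2)}$ and $s_{(1,1)}$ in Ref.~\onlinecite{araujo}. Unequal barriers produce logarithms. For $M=2$, for example,
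\be \langle\det Q\rangle=2\tau_D^2(1-2J_{01})=\frac{2\tau_D^2}{3}\,\frac{T_1T_2}{T_1-T_2}\log\frac{T_1}{T_2}.\ee

To prove (\ref{largeM}), fix $n$ and $T$. Replacing $D_\lambda$ by $D^0_\lambda$ in (\ref{wig}) causes an error that is exponentially small in $M$. Put $\omega=\e_a-\e_b$. Equation (\ref{wronskian}), with $g_b$ in place of $h_b$, gives
\be \frac{dH^0_{ab}}{dz}=\frac{\omega f_ag_b}{M}=\frac{\omega}{M}+\frac{\omega^2z}{M^2}+O(M^{-3}),\qquad H^0_{ab}\big|_{z=1}=\frac{v_a}{v_b}=e^{\omega/M}+O(M^{-3}).\ee
Thus $H^0_{ab}=e^{\omega z/M}+O(M^{-3})$. The exponential is a row factor times a column factor, so $D^0_\lambda=e^{2zc_\lambda/M}+O(M^{-3})$. Now $d_\lambda c_\lambda$ is $\binom n2$ times the character of a transposition.\cite{macdonald} By orthogonality of characters, $c_\lambda$ has mean $0$ and mean square $\binom n2$ under the weights $d_\lambda^2/n!$. This produces the term $n(n-1)z^2/M^2$. The term of order $M^{-3}$ is absent because, by (\ref{Dsymm}), $\sum_\lambda d_\lambda^2D^0_\lambda$ is an even rational function of $M$.

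Our last example applies to any $\beta$. From $M(1+\theta)\tau_W^2=(\theta M+1)\Omega_{(2)}(Q)+(M-1)\Omega_{(1,1)}(Q)$ and (\ref{main}), we have, for $\beta M>2$,
\be \frac{\langle\tau_W^2\rangle}{\tau_D^2}=\frac{\theta(\theta M+1)}{(1+\theta)(\theta M-1)}F\big((2)-\rho;X\big)+\frac{M-1}{(1+\theta)(M+1)}F\big((1,1)-\rho;X\big).\ee
The first interpolation polynomial is $I_{(1)}(\nu)=\sum_i(\nu_i^2-\rho_i^2)$, which equals $2$ and $-2\theta$ at these two points. Weak barriers therefore increase the variance according to
\be \langle\delta^2\rangle=\frac{4}{(M+1)(\beta M-2)}\left(1+\frac{2\beta}{\beta(M-1)+2}\sum_{c=1}^MR_c+O(R_*^2)\right),\ee
and all higher orders are given by (\ref{resum}).

\end{document}
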